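\documentclass[12pt]{amsart}
\usepackage[top=35truemm,bottom=35truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Sharp upper bounds on the slope]{Sharp upper bounds on the slope of fibered surfaces whose fibers are Galois coverings of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from above the slope of a fibered surface whose general fiber is a Galois covering of an elliptic curve with at least three branch points, with no assumption on the singular fibers. For totally ramified cyclic coverings of degree $n$ and genus $g$, the maximal slope is exactly $12-6/((n+1)(g-n))$. We also show that Enokizono's upper bound for primitive cyclic covering fibrations of type $(g,1,n)$ is attained for all $n\neq 3$, and we find the maximum among the semistable ones for $n=3$. The slopes of bielliptic fibrations of genus $g\ge 6$ are precisely the rational numbers in $[4,\,12-2/(g-2)]$.
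\end{abstract}

\maketitle

\section*{Introduction}

All varieties are defined over $\mathbb{C}$. Let $f\colon S\to B$ be a relatively minimal fibration of genus $g\ge 2$ from a smooth projective surface onto a smooth projective curve. Its basic invariants are
$$
K_f^2=(K_S-f^*K_B)^2,\qquad \chi_f=\deg f_*\mathcal{O}_S(K_f),\qquad e_f=e(S)-(2-2g)e(B),
$$
and they satisfy Noether's formula $12\chi_f=K_f^2+e_f$. Whenever we speak of the {\em slope} $\lambda_f=K_f^2/\chi_f$, we suppose that $f$ is not locally trivial, so that $\chi_f>0$.

In general $\lambda_f\le 12$, with equality for Kodaira fibrations. For hyperelliptic fibrations there is a smaller bound due to Xiao \cite{xiao}, and Liu and Tan \cite{liutan} showed that it is attained (see also Moriwaki's examples in \cite{moriwaki}). Coverings of elliptic curves were treated by Enokizono \cite{enoki}. His result concerns {\em primitive cyclic covering fibrations of type $(g,1,n)$}, which arise from classical $n$-cyclic coverings of elliptic surfaces with smooth branch curve (Definition~\ref{primdef}). For $g\ge 3$, he proved in \cite[Theorem~0.2]{enoki} that
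\begin{equation}\label{enokibound}
\lambda_f\le 12-\begin{cases}
\dfrac{6n^2}{(n+1)(g-1)} & \text{if $n\ge 4$ or $(g,n)=(4,3)$},\\[3mm]
\dfrac{24}{4g-17} & \text{if $n=3$ and $g\ge 7$},\\[3mm]
\dfrac{2}{g-2} & \text{if $n=2$}.
\end{cases}
\end{equation}
He also described the fiber germs which are extremal for these inequalities, and left open whether equality holds for any fibration over a complete curve.

Primitivity requires the automorphism of the general fiber to extend to $S$, and for $n\ge 3$ it also excludes many singular fibers. Our first result removes this hypothesis and allows any Galois group. We say that $f$ is {\em of type $(G;m_1,\dots,m_r)$} if a general fiber of $f$ is a Galois covering of a curve of genus one, with group $G$ and with exactly $r$ branch points, of orders $m_1,\dots,m_r\ge 2$. We do not assume that $G$ acts on $S$.

\begin{thm}\label{main1}
Let $f$ be of type $(G;m_1,\dots,m_r)$ with $r\ge 3$. Let $n$ be the largest order of an element of $G$, and put $s=\sum_{i=1}^r(1-m_i^{-2})$.

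\smallskip\noindent
$(1)$ We have
$$
\lambda_f\le 12-\frac{12}{n^2(s-1)+1}.
$$

\smallskip\noindent
$(2)$ If $G$ is abelian, then
$$
\lambda_f\le 12-\frac{12}{n^2(s-2)+2}.
$$
This bound is attained by some fibration of the same type if and only if at least two of the $m_i$ are equal to $n$.
\end{thm}

The bound in (1) is attained for Heisenberg groups and every $r\ge 3$ (Example~\ref{heis}). For a totally ramified cyclic covering, all the $m_i$ are equal to $n$ and $r=2(g-1)/(n-1)$. Then $n^2(s-2)+2=(n^2-1)(r-2)=2(n+1)(g-n)$, and we get the following.

\begin{cor}\label{cycliccor}
Suppose that a general fiber of $f$ is a totally ramified $n$-cyclic covering of an elliptic curve and has genus $g>n$. Then
$$
\lambda_f\le 12-\frac{6}{(n+1)(g-n)},
$$
and the bound is attained for every pair $(g,n)$ for which such coverings exist. In particular, the maximal slope of a bielliptic fibration of genus $g\ge 3$ is $12-2/(g-2)$.
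\end{cor}

For $n\ge 3$ this maximum is larger than the right hand side of \eqref{enokibound}, so that \eqref{enokibound} fails without primitivity. Our second result concerns the primitive fibrations themselves. Put
$$
\lambda^-_n=\frac{12(n-1)}{2n-1},\qquad
\lambda^+_{g,2}=12-\frac{2}{g-2},\qquad
\lambda^+_{g,n}=12-\frac{6n^2}{(n+1)(g-1)}\quad(n\ge 3).
$$

\begin{thm}\label{main2}
Let $g\ge 3$ and $n\ge 2$ be such that $r=2(g-1)/(n-1)$ is a multiple of $n$.

\smallskip\noindent
$(1)$ Every rational number in $[\lambda^-_n,\lambda^+_{g,n}]$ is the slope of a primitive cyclic covering fibration of type $(g,1,n)$. The value $\lambda^+_{g,n}$ is the slope of a semistable one. In particular, the bound \eqref{enokibound} is attained if $n\neq 3$ or $g=4$.

\smallskip\noindent
$(2)$ Every semistable primitive cyclic covering fibration of type $(g,1,3)$ satisfies
$$
\lambda_f\le \lambda^+_{g,3}=12-\frac{27}{2(g-1)}.
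$$
\end{thm}

The divisibility of $r$ by $n$ is necessary for a primitive fibration to exist. Thus Enokizono's question has an affirmative answer except possibly when $n=3$ and $g\ge 7$. We have not settled that case. There the supremum of the slopes of primitive fibrations lies between $12-27/(2(g-1))$ and $12-24/(4g-17)$, and a slope above the first number requires a non-semistable fiber.

By \cite[Theorem~0.1]{enoki}, a primitive fibration of type $(g,1,n)$ satisfies $\lambda_f\ge\lambda_n^-$ when $g\ge (2n-1)(3n-1)/(n+1)$; see also \cite{barja}, \cite{dbl} and \cite{enoki0}. Moreover, a bielliptic fibration of genus $g\ge 6$ is primitive of type $(g,1,2)$ (\cite{dbl}, \cite[proof of Corollary~3.2]{enoki}). Together with \eqref{enokibound} and Theorem~\ref{main2}, this gives the whole set of slopes.

\begin{cor}
In the situation of Theorem~$\ref{main2}$, assume that $n\neq 3$ and $g\ge (2n-1)(3n-1)/(n+1)$. Then the set of slopes of primitive cyclic covering fibrations of type $(g,1,n)$ is $\mathbb{Q}\cap[\lambda^-_n,\lambda^+_{g,n}]$. In particular, the set of slopes of bielliptic fibrations of genus $g\ge 6$ is $\mathbb{Q}\cap[4,\,12-2/(g-2)]$.
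\end{cor}

The corresponding problem for all fibrations of a given genus was studied by Liu and Lu \cite{liulu}.

The tools for the upper bounds are known ones. We express the invariants of a semistable reduction through the nodes of an admissible covering, as Cornalba and Harris \cite{ch} did for hyperelliptic curves, and we control the remaining contributions by an inequality of Tan \cite{tan}. For sharpness, we need complete families of $r$ points on an elliptic curve which degenerate in only one prescribed way. A related result of Chen and Coskun \cite{cc} says that the boundary divisors generate the effective cone of $\overline{\mathcal{M}}_{1,r}/\mathfrak{S}_r$, but it does not provide a curve which misses all the boundary divisors except one. We obtain such curves by lifting orbits of $\mathbb{C}^*$ on configurations in $\mathbb{P}^1$ to an elliptic double covering, choosing the lift of each point independently.

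In \S1, we collect the results that we use. In \S2, we prove all the upper bounds. The families of branch points are constructed in \S3, and in \S4 we use them to finish the proofs of Theorems~\ref{main1} and \ref{main2}.

\section{Preliminaries}

We first recall how the invariants behave under semistable reduction.

\begin{thm}[Tan \cite{tan}; see also {\cite[\S1]{lutan}}]\label{tanthm}
Let $f\colon S\to B$ be a relatively minimal fibration of genus $g\ge 2$. Let $B'\to B$ be a finite covering of degree $D$ such that the relatively minimal model $f'$ of the pull-back of $f$ is semistable. Then
$$
K_f^2=\frac{1}{D}K_{f'}^2+\sum_F c_1^2(F),\qquad e_f=\frac{1}{D}e_{f'}+\sum_F c_2(F),
$$
where $F$ runs over the singular fibers of $f$, and the local invariants satisfy $0\le c_1^2(F)\le 2c_2(F)$. Moreover, $c_2(F)=0$ if and only if $F$ is semistable.
\end{thm}

Next we recall admissible coverings (\cite{acv}, \cite{br}). Let $\mathcal{D}\to B$ be a family of stable $r$-pointed curves of genus one with smooth general fiber, and let $\Sigma_1,\dots,\Sigma_r$ be the marked sections. An {\em admissible covering of type $(G;m_1,\dots,m_r)$} consists of a family $\mathcal{C}\to B$ of connected nodal curves with an action of $G$ over $B$, whose quotient map $\theta\colon\mathcal{C}\to\mathcal{D}$ has the following properties.
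\begin{itemize}
\item It is \'etale outside the $\Sigma_i$ and the nodes of the fibers, and has ramification index $m_i$ over $\Sigma_i$.
\item Let $x$ be a node of a fiber of $\mathcal{D}$, with local equation $vw=t^{l_x}$. Then there is an integer $n_x$ such that $\theta^{-1}(x)$ consists of $|G|/n_x$ nodes $\xi\eta=t^{l_x/n_x}$, where $v=\xi^{n_x}$ and $w=\eta^{n_x}$. The stabilizer of each is cyclic of order $n_x$ and acts by $(\xi,\eta)\mapsto(\zeta\xi,\zeta^{-1}\eta)$, $\zeta^{n_x}=1$.
\end{itemize}
The integer $n_x$ is the order of the monodromy of a nearby smooth covering along the vanishing cycle of $x$.

\begin{lem}\label{admlem}
$(1)$ Let $f$ be of type $(G;m_1,\dots,m_r)$. After a finite base change, $f$ is birational over the base to the family $\mathcal{C}$ of an admissible covering of this type.

\smallskip\noindent
$(2)$ Fix a $G$-covering of an elliptic curve with $r$ labeled branch points, and a family $\mathcal{D}\to B$ as above. After a finite base change, $\mathcal{D}$ has an admissible covering whose general member has the topological type of the given covering.
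\end{lem}

\begin{proof}
The stack of admissible $G$-coverings is proper and quasi-finite over $\overline{\mathcal{M}}_{1,r}$, and \'etale over $\mathcal{M}_{1,r}$ (\cite{acv}, \cite{br}). Since $\mathcal{M}_{1,r}$ is irreducible, (2) follows. For (1), note that the relative automorphism scheme of $f$ is finite and \'etale over a dense open subset of $B$. A finite base change makes it constant there. The action of $G$ on one general fiber then extends over this open set, and its topological type is constant. After a further base change the branch points become sections, and we conclude by properness.
\end{proof}

\begin{defn}[\cite{enoki0}, \cite{enoki}]\label{primdef}
Let $\widetilde{W}\to B$ be a fibration of genus one on a smooth surface, and let $\widetilde{R}\in|n\widetilde{\mathfrak{d}}|$ be a smooth curve, where $\widetilde{\mathfrak{d}}\in\mathrm{Pic}(\widetilde{W})$. Let $\widetilde{S}\to\widetilde{W}$ be the covering obtained by extracting an $n$-th root of the equation of $\widetilde{R}$ in the line bundle $\widetilde{\mathfrak{d}}$. If $\widetilde{S}\to B$ has genus $g\ge 2$, its relatively minimal model $f$ is called a {\em primitive cyclic covering fibration of type $(g,1,n)$}.
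\end{defn}

The degree of $\widetilde{R}$ over $B$ is $r=2(g-1)/(n-1)$, which is therefore a multiple of $n$.

In our examples, we start from a reduced curve $R\subset E\times B$ whose class is divisible by $n$, where $E$ is an elliptic curve. We blow up a singular point of the branch curve, of multiplicity $kn$ or $kn+1$, and replace the branch curve by its total transform minus $kn$ times the exceptional curve. We repeat this until the branch curve $\widetilde{R}$ is smooth. For $k\ge 1$, let $\alpha_k$ be the number of such blow-ups with the given $k$. All vertical components of $\widetilde{R}$ will be smooth rational curves of self-intersection $-n$; let $\varepsilon$ be their number. Let $\alpha_0$ be the degree of the ramification divisor of the horizontal part of $\widetilde{R}$ over $B$. If $f$ is obtained by contracting the $\varepsilon$ curves of $\widetilde{S}$ over the vertical components, then \cite[Lemma~2.1]{enoki} gives
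\begin{equation}\label{enokiformula}
\begin{aligned}
\chi_f&=\frac{n^2-1}{12}\sum_{k\ge 1}k\alpha_k+\frac{(n-1)(2n-1)}{12n}(\alpha_0-2\varepsilon),\\
e_f&=(n-1)\alpha_0+n\sum_{k\ge 1}\alpha_k-(2n-1)\varepsilon.
\end{aligned}
\end{equation}

\section{Upper bounds of the slope}

Let $\theta\colon\mathcal{C}\to\mathcal{D}$ be an admissible covering of type $(G;m_1,\dots,m_r)$ over $B$. A separating node $x$ of a fiber of $\mathcal{D}$ cuts off a tree of rational curves. Let $I_x\subset\{1,\dots,r\}$ be the set of markings on this tree, so that $|I_x|\ge 2$. We put $s_I=\sum_{i\in I}(1-m_i^{-2})$ and $s=s_{\{1,\dots,r\}}$, and define
$$
\rho_x=\begin{cases}
n_x^2\,(s_{I_x}-1) & \text{if $x$ is separating},\\
n_x^2\,s/12 & \text{if $x$ is non-separating}.
\end{cases}
$$
Similar comparisons of tautological classes on spaces of admissible coverings can be found in \cite{br}; we give a direct proof of the one we need.

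\begin{prop}\label{invprop}
The minimal resolution of $\mathcal{C}$ is a relatively minimal semistable fibration $f'$ over $B$, and
$$
e_{f'}=|G|\sum_x\frac{l_x}{n_x^2},\qquad K_{f'}^2=|G|\sum_x\frac{l_x}{n_x^2}\,\rho_x,
$$
where $x$ runs over the nodes of the fibers of $\mathcal{D}$.
\end{prop}

\begin{proof}
Put $a_i=1-1/m_i$. By the Hurwitz formula,
$$
K_{\mathcal{C}/B}=\theta^*\Bigl(K_{\mathcal{D}/B}+\sum_i a_i\Sigma_i\Bigr).
$$
If $K_{\mathcal{D}/B}$ has negative degree on a component of a fiber, then this degree is $-1$ and the component carries at least two markings. Since $a_i\ge 1/2$, it follows that $K_{\mathcal{C}/B}$ is nef on the fibers. The singularities of $\mathcal{C}$ are of type $A$, so the minimal resolution is crepant. Hence it is relatively minimal and semistable, and $K_{f'}^2=K_{\mathcal{C}/B}^2$. Each of the $|G|/n_x$ points over $x$ gives $l_x/n_x$ nodes on the resolution. This proves the formula for $e_{f'}$.

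Let $X$ be the minimal resolution of $\mathcal{D}$, and $W$ its relatively minimal model over $B$. Then $W$ is a semistable elliptic surface, and $K_{W/B}$ is numerically equivalent to $\chi$ times a fiber, where
$$
12\chi=\sum_{x\text{ non-sep.}}l_x.
$$
The morphism $X\to W$ is a sequence of blow-ups at smooth points of fibers. A separating node $x$ accounts for $l_x$ of them, and their centers lie exactly on the sections indexed by $I_x$. Therefore
$$
K_{\mathcal{D}/B}^2=-\sum_{x\text{ sep.}}l_x,\qquad
K_{\mathcal{D}/B}\Sigma_i=-\Sigma_i^2=\chi+\sum_{x\text{ sep.},\ i\in I_x}l_x.
$$
The $\Sigma_i$ are disjoint and $2a_i-a_i^2=1-m_i^{-2}$. Thus
$$
\frac{K_{f'}^2}{|G|}=K_{\mathcal{D}/B}^2+\sum_i(1-m_i^{-2})K_{\mathcal{D}/B}\Sigma_i
=s\chi+\sum_{x\text{ sep.}}(s_{I_x}-1)l_x,
$$
which is the second formula.
\end{proof}

In the next two statements, $r\ge 3$ and $n$ is the largest order of an element of $G$. We put
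$$
\rho=n^2(s-1),\qquad \rho^{\mathrm{ab}}=n^2(s-2)+1.
$$
Each term of $s$ is at least $3/4$, so $s\ge 9/4$. As $n\ge 2$, both $\rho$ and $\rho^{\mathrm{ab}}$ are at least $2$.

\begin{lem}\label{nodelem}
$(1)$ Every node $x$ satisfies $\rho_x\le\rho$.

\smallskip\noindent
$(2)$ If $G$ is abelian, then $\rho_x\le\rho^{\mathrm{ab}}$. Equality holds if and only if $x$ is separating and $I_x$ is the complement of a single index $k$ with $m_k=n$.
\end{lem}

\begin{proof}
We always have $n_x\le n$. Since $s\ge 9/4>24/11$, we have $s/12<s-2$. Hence a non-separating node satisfies $\rho_x<n^2(s-2)$, which is smaller than both bounds. For a separating node we have $0<s_{I_x}-1\le s-1$, and (1) follows.

Suppose that $G$ is abelian and $x$ is separating. Let $\gamma_i\in G$ be the local monodromy at the $i$-th branch point. Then $\sum_{i=1}^r\gamma_i=0$. The vanishing cycle of $x$ bounds a disc containing the points indexed by $I_x$, so $n_x$ is the order of $\sum_{i\in I_x}\gamma_i=-\sum_{i\notin I_x}\gamma_i$. There are three cases.

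(i) If $|I_x|=r$, then $n_x=1$ and $\rho_x=(s-2)+1<\rho^{\mathrm{ab}}$.

(ii) If $I_x$ is the complement of $k$, then $n_x=m_k$ and
$$
\rho_x=m_k^2(s-2+m_k^{-2})=m_k^2(s-2)+1.
$$
This is at most $\rho^{\mathrm{ab}}$, with equality exactly when $m_k=n$.

(iii) If $|I_x|\le r-2$, then $s_{I_x}\le s-3/2$ and $\rho_x\le n^2(s-5/2)<\rho^{\mathrm{ab}}$.
\end{proof}

\begin{thm}\label{upperthm}
Let $f$ be of type $(G;m_1,\dots,m_r)$ and not locally trivial. Then $K_f^2\le\rho\, e_f$. If $G$ is abelian, then $K_f^2\le\rho^{\mathrm{ab}}e_f$, and equality implies that at least two of the $m_i$ are equal to $n$.
\end{thm}

\begin{proof}
Take a base change of degree $D$ and an admissible covering as in Lemma~\ref{admlem}~(1). Let $c=\rho$ in general, and $c=\rho^{\mathrm{ab}}$ for the assertion on abelian groups. By Theorem~\ref{tanthm} and Proposition~\ref{invprop},
\begin{equation}\label{defect}
c\,e_f-K_f^2=\frac{|G|}{D}\sum_x\frac{l_x}{n_x^2}(c-\rho_x)+\sum_F\bigl(c\cdot c_2(F)-c_1^2(F)\bigr).
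\end{equation}
All terms on the right are non-negative, by Lemma~\ref{nodelem} and because $c\ge 2$. This proves the inequalities.

Suppose that $G$ is abelian, that $K_f^2=\rho^{\mathrm{ab}}e_f$, and that at most one $m_i$ equals $n$. Then $n\ge 3$, so $\rho^{\mathrm{ab}}>2$, and \eqref{defect} shows that $f$ is semistable. Since $\chi_f>0$, we have $e_f>0$, so there is at least one node. By \eqref{defect} and Lemma~\ref{nodelem}~(2), there is one index $k$ such that every node is separating, with $I_x$ equal to the complement of $k$.

Consider the images $\overline{\Sigma}_i$ of the sections on the surface $W$ in the proof of Proposition~\ref{invprop}. As $\chi=0$, they all have self-intersection zero. Take distinct indices $i,j\neq k$. Then $\overline{\Sigma}_i$ and $\overline{\Sigma}_j$ meet each other, and neither meets $\overline{\Sigma}_k$. Thus
$$
(\overline{\Sigma}_i+\overline{\Sigma}_j)^2>0,\qquad (\overline{\Sigma}_i+\overline{\Sigma}_j)\overline{\Sigma}_k=0,\qquad \overline{\Sigma}_k^2=0.
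$$
By the Hodge index theorem, $\overline{\Sigma}_k$ is numerically trivial. This is impossible for a section.
\end{proof}

By Noether's formula, for $c>0$ we have
\begin{equation}\label{translate}
K_f^2\le c\,e_f\quad\Longleftrightarrow\quad\lambda_f\le 12-\frac{12}{c+1},
\end{equation}
and the cases of equality correspond. Hence Theorem~\ref{upperthm} gives all of Theorem~\ref{main1} except the existence of extremal fibrations.

\begin{proof}[Proof of Theorem~$\ref{main2}$~$(2)$]
Let $f\colon S\to B$ be semistable and primitive of type $(g,1,3)$, and let $\sigma$ generate the Galois group of $\widetilde{S}\to\widetilde{W}$. On $\widetilde{S}$, the automorphism $\sigma$ has no isolated fixed points, and it acts by one and the same eigenvalue on the normal bundles of all fixed curves. By the uniqueness of the relatively minimal model, $\sigma$ also acts on $S$, and $\widetilde{S}\to S$ is equivariant.

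We claim that $\sigma$ fixes no node of a fiber of $f$. At a fixed node, $\sigma$ preserves both branches, because it has order $3$. Since it acts trivially on $B$, its eigenvalues there are $(\omega,\omega^2)$, where $\omega$ is a primitive cube root of unity. The node is thus an isolated fixed point, and $\widetilde{S}\to S$ factors through its blow-up. On the exceptional curve there are two isolated fixed points, with eigenvalues $(\omega,\omega)$ and $(\omega^2,\omega^2)$. These must be blown up as well. This produces two fixed curves on $\widetilde{S}$ with different normal eigenvalues, a contradiction.

Take an admissible covering over $B'$ as in Lemma~\ref{admlem}~(1), for the action of $G=\langle\sigma\rangle$. The minimal resolution $S'$ of $\mathcal{C}$ is also the minimal resolution of $S\times_BB'$, and the nodes of its fibers map to nodes of fibers of $f$. If $n_x=3$ for some $x$, then $\sigma$ fixes the nodes of $S'$ over $x$, contrary to the claim. Hence $n_x=1$ for all $x$, and
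$$
\rho_x\le\max\{s-1,\,s/12\}=s-1,\qquad s=\frac{8r}{9}=\frac{8(g-1)}{9}.
$$
Since $f$ is semistable, Theorem~\ref{tanthm} and Proposition~\ref{invprop} give $K_f^2\le(s-1)e_f$. By \eqref{translate}, $\lambda_f\le 12-12/s=12-27/(2(g-1))$.
\end{proof}

\section{Construction of branch loci}

Fix any elliptic curve $E$ with origin $o$, a point $\tau\in E$ of order two, and a rational function $u$ on $E$ with divisor $2\tau-2o$. The double covering $u\colon E\to\mathbb{P}^1$ is branched over $0$, $\infty$ and two further points $b_1,b_2$.

\begin{defn}
Let $R\subset E\times B$ be a reduced curve which is finite over $B$. A point $p\in B$ is {\em critical} if $R\to B$ is not \'etale over $p$. Suppose that \'etaleness fails at exactly one point $q$ over $p$.

\smallskip\noindent
(i) We say that $p$ is {\em of type $(\mathrm{T})$} if $R$ is smooth at $q$ and has ramification index $2$ there.

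\smallskip\noindent
(ii) We say that $p$ is {\em of type $(j,l)$} if, near $q$, the curve $R$ is a union of $j$ sections
$$
z=c_it^l+O(t^{l+1}),\qquad i=1,\dots,j,
$$
with distinct constants $c_i$, where $z$ and $t$ are local coordinates on $E$ and $B$.
\end{defn}

\begin{prop}\label{branchprop}
Let $r\ge 3$, and let $N,d\ge 0$ be integers, not both zero. In each of the following cases there are a smooth connected projective curve $B$ and a reduced curve $R\subset E\times B$, finite of degree $r$ over $B$, with at least one critical point and with the stated properties.

\smallskip\noindent
$(1)$ The critical points are of types $(r,1)$ and $(\mathrm{T})$, and their numbers are in the ratio $2N:(r-1)d$.

\smallskip\noindent
$(2)$ The critical points are of types $(r-1,2)$, $(\mathrm{T})$ and $(2,1)$, and their numbers are in the ratio $2N:(r-3)d:d$. The curve $R$ contains $\{o\}\times B$ and $\{\tau\}\times B$. Over a point of type $(r-1,2)$, the branch which does not pass through the singular point is one of these two sections.

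\smallskip\noindent
In both cases, $R$ is a union of $r$ sections if $d=0$.
\end{prop}

\begin{proof}
Put $(k,l)=(r,1)$ in case (1), and $(k,l)=(r-2,2)$ in case (2). Let $T=\mathbb{P}^1$, and let $y$ be the coordinate on a second projective line.

\smallskip\noindent
{\em Step 1. Choice of the data.} Let $C\subset\mathbb{P}^1\times T$ be a general curve of degree $k$ over $T$ and degree $d$ over $\mathbb{P}^1$. If $d=0$, it is a union of $k$ constant sections with distinct values in $\mathbb{C}^*$. If $d>0$, it is irreducible, and it corresponds to a general map of degree $d$ from $T$ to the space $\mathbb{P}^k$ of binary forms of degree $k$. Consider in $\mathbb{P}^k$ the union of the discriminant, which has degree $2(k-1)$, and the two hyperplanes of forms vanishing at $0$ and at $\infty$. By Kleiman's theorem \cite{kleiman}, the map meets this union transversally at smooth points. We thus have two disjoint finite subsets of $T$, both empty if $d=0$:
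\begin{itemize}
\item the set $T_2$ of the $2(k-1)d$ branch points of $C\to T$, over each of which there is exactly one ramification point, of index $2$;
\item the set $T_3$ of the $2d$ points over which $y|_C$ has a zero or a pole; over each of them there is exactly one such point, and it is simple.
\end{itemize}
Choose a non-zero rational function $h$ of degree $N$ on $T$ whose zeros and poles are simple and lie outside $T_2\cup T_3$. Let $T_1$ be the set of these $2N$ points. After multiplying $h$ by a general constant, we may assume that the function $h^{2l}y$ on $C$ does not take the values $b_1,b_2$ over $T_2\cup T_3$. This function is non-constant on every component of $C$.

\smallskip\noindent
{\em Step 2. The family.} For general $t\in T$, let $y_1,\dots,y_k$ be the points of $C$ over $t$. For each $y_i$, choose one of the two points $x_i\in E$ with
\begin{equation}\label{lift}
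u(x_i)=h(t)^{2l}\,y_i.
\end{equation}
The $2^k$ possible choices form an unramified covering of the complement of a finite subset of $T$. Let $B\to T$ be its smooth completion, and let $R_0\subset E\times B$ be the closure of the family of divisors $x_1+\dots+x_k$. We put
$$
R=R_0\quad\text{in case (1)},\qquad R=R_0+\{o\}\times B+\{\tau\}\times B\quad\text{in case (2)}.
$$
The curve $R$ is finite and flat over $B$, so a point of $B$ is critical exactly when the fiber of $R$ over it is non-reduced.

\smallskip\noindent
{\em Step 3. Local description.} We examine the points of $B$ over $t_0\in T$.

(a) Let $t_0\notin T_1\cup T_2\cup T_3$. The values \eqref{lift} are distinct points of $\mathbb{C}^*$. Hence the $x_i$ are distinct and different from $o$ and $\tau$, and there is no critical point over $t_0$.

(b) Let $t_0\in T_1$. If $h(t_0)=0$, take $t=h$ as a coordinate on $T$, and a coordinate $z$ at $\tau$ with $u=z^2$. Then \eqref{lift} reads
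$$
z=\pm t^l\sqrt{y_i(t)},
$$
and the $y_i(0)$ are distinct points of $\mathbb{C}^*$. Thus $B\to T$ is unramified over $t_0$. Over each of the $2^k$ points above $t_0$, the curve $R_0$ consists of $k$ sections $z=c_it^l+O(t^{l+1})$ with distinct non-zero $c_i$. In case (1), this is type $(r,1)$. In case (2), the section $z=0$ also passes through the singular point and $\{o\}\times B$ does not, so we get type $(r-1,2)$. At a pole of $h$, we take $t=1/h$ and $u=z^{-2}$ near $o$, and obtain the same conclusion with $o$ and $\tau$ exchanged.

(c) Let $t_0\in T_2$, and let $y_1,y_2$ be the points which come together. The map $u$ is unramified over all the limiting values of \eqref{lift}. For $2^{k-1}$ of the choices, $x_1$ and $x_2$ tend to the same point of $E$. These choices are fixed by the monodromy around $t_0$, and so give $2^{k-1}$ points at which $B\to T$ is unramified. There the germ of $R$ at the double point is isomorphic over the base to the germ of $C$ at its ramification point. Hence these points are of type $(\mathrm{T})$. For the other choices, the limiting divisor is reduced.

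(d) Let $t_0\in T_3$, and let $y_1$ have a simple zero or pole at $t_0$. With $z$ as in (b) and a suitable coordinate $t$, the point $x_1$ is given by $z=\pm\sqrt{t}$, while $x_2,\dots,x_k$ are single-valued. So the monodromy around $t_0$ exchanges the two lifts of $y_1$ and fixes all other lifts. There are $2^{k-1}$ points of $B$ over $t_0$, and $\sqrt{t}$ is a coordinate at each of them. They are not critical in case (1), and they are of type $(2,1)$ in case (2).

\smallskip\noindent
{\em Step 4. Connectedness and counting.} If $d=0$, replace $B$ by one of its components. The $x_i$ are then morphisms $B\to E$, and the critical points are exactly the points over the non-empty set $T_1$. This proves the proposition for $d=0$.

Let $d>0$. The monodromy group permutes the $k$ pairs of solutions of \eqref{lift} transitively, since $C$ is irreducible. By (d), it contains the transposition of one pair. By conjugation, it contains the transposition of every pair. Hence it is transitive on the $2^k$ choices, and $B$ is connected. The numbers of points found in (b), (c) and (d) are
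$$
2^k\cdot 2N,\qquad 2^k(k-1)d,\qquad 2^kd,
$$
which gives the stated ratios.
\end{proof}

\begin{lem}\label{divlem}
Let $R\subset E\times B$ be a reduced curve, finite of degree $r$ over $B$, and let $n$ divide $r$. There is a finite covering $B'\to B$, unramified over the critical points, such that the pull-back of $R$ is divisible by $n$ in $\mathrm{Pic}(E\times B')$.
\end{lem}

\begin{proof}
Let $a\colon B\to E$ send a point to the sum in $E$ of the fiber of $R$ over it. After an \'etale base change, we can write $a=na'$ for a morphism $a'\colon B\to E$. Let $\mathfrak{d}$ be the sum of the graph of $a'$ and $(r/n-1)(\{o\}\times B)$. Then $R-n\mathfrak{d}$ is linearly trivial on every fiber, so it is the pull-back of a class $M\in\mathrm{Pic}(B)$. Pass to a covering of degree $n$ which is unramified over the critical points. The degree of $M$ becomes a multiple of $n$, and then $M$ is divisible by $n$.
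\end{proof}

Such a base change preserves the types of the critical points and the ratios of their numbers.

\section{Fibrations with prescribed slope}

\begin{proof}[Proof of Theorem~$\ref{main1}$]
By Theorem~\ref{upperthm} and \eqref{translate}, it remains to construct a fibration attaining the bound when $G$ is abelian and, say, $m_1=m_2=n$.

Apply Proposition~\ref{branchprop}~(2) with $N=1$ and $d=0$. Number the $r$ sections so that the first two are $\{o\}\times B$ and $\{\tau\}\times B$. The stable model $\mathcal{D}$ of this pointed family is obtained by blowing up the ideal $(z,t^2)$ at each singular point of $R$. Every singular fiber of $\mathcal{D}$ has exactly one node $x$. It is separating, and $I_x$ is the complement of $1$ or of $2$. This remains true after any finite base change.

By Lemma~\ref{admlem}~(2), after such a base change $\mathcal{D}$ has an admissible covering of type $(G;m_1,\dots,m_r)$. By Lemma~\ref{nodelem}~(2), every node satisfies $\rho_x=\rho^{\mathrm{ab}}$. Proposition~\ref{invprop} therefore gives a semistable fibration $f'$ with $K_{f'}^2=\rho^{\mathrm{ab}}e_{f'}>0$. Its slope is $12-12/(n^2(s-2)+2)$.
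\end{proof}

\begin{exa}\label{heis}
Let $n$ be an odd prime, and let $G$ be the non-abelian group of order $n^3$ and exponent $n$, with generators $a,b$. The commutator $[a,b]$ generates the center. For any $r\ge 3$, there are non-trivial central elements $\gamma_1,\dots,\gamma_r$ with $[a,b]\gamma_1\cdots\gamma_r=1$. These data define a $G$-covering of an elliptic curve with $r$ branch points of order $n$.

Repeat the above construction with Proposition~\ref{branchprop}~(1). Now every node is separating with $I_x=\{1,\dots,r\}$. As the $\gamma_i$ are central, the monodromy along its vanishing cycle is $(\gamma_1\cdots\gamma_r)^{\pm1}$, which has order $n$. Hence $\rho_x=n^2(s-1)$ for all $x$, and the bound of Theorem~\ref{main1}~(1) is attained.
\end{exa}

\begin{proof}[Proof of Theorem~$\ref{main2}$~$(1)$]
Note that $r\ge 3$. Take $R\subset E\times B$ as in Proposition~\ref{branchprop}~(1) if $n\ge 3$, and as in Proposition~\ref{branchprop}~(2) if $n=2$. By Lemma~\ref{divlem}, we may assume that the class of $R$ is divisible by $n$. We resolve $R$ by the process described in \S1.

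Over a point of type $(\mathrm{T})$, no blow-up is needed. Over a point of type $(r,1)$, or of type $(2,1)$ when $n=2$, the singularity is an ordinary multiple point whose multiplicity is divisible by $n$, and one blow-up resolves it. Over a point of type $(r-1,2)$ with $n=2$, the multiplicity $r-1$ is odd. The first exceptional curve therefore joins the branch curve, and forms an ordinary $r$-fold point with the $r-1$ sections. A second blow-up resolves this point and turns the first exceptional curve into a $(-2)$-curve.

We obtain a smooth branch curve $\widetilde{R}$, and hence a primitive cyclic covering fibration $f$ of type $(g,1,n)$. The only rational curves in the fibers of $\widetilde{S}$ are one $(-2)$-curve over each point of type $(2,1)$, and one $(-1)$-curve over each vertical component of $\widetilde{R}$. Thus \eqref{enokiformula} applies, and the critical points contribute as follows.

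\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{c|c|c|c|c}
type & non-zero indices & $\chi_f$ & $e_f$ & $12-e_f/\chi_f$\\ \hline
$(\mathrm{T})$ & $\alpha_0=1$ & $\dfrac{(n-1)(2n-1)}{12n}$ & $n-1$ & $\lambda_n^-$\\
$(2,1)$, $n=2$ & $\alpha_1=1$ & $\dfrac14$ & $2$ & $\lambda_2^-$\\
$(r,1)$, $n\ge 3$ & $\alpha_{r/n}=1$ & $\dfrac{(n^2-1)r}{12n}$ & $n$ & $\lambda^+_{g,n}$\\
$(r-1,2)$, $n=2$ & $\alpha_{r/2-1}=\alpha_{r/2}=\varepsilon=1$ & $\dfrac{r-2}{4}$ & $1$ & $\lambda^+_{g,2}$
\end{tabular}
\end{center}

\medskip\noindent
The last two rows are extremal germs from \cite[\S3]{enoki}. By the table and the ratios in Proposition~\ref{branchprop},
$$
\lambda_f=\frac{Nw_+\lambda^+_{g,n}+d\,w_-\lambda^-_n}{Nw_++d\,w_-},
$$
where
$$
(w_+,w_-)=\begin{cases}
\left(\dfrac{(n^2-1)r}{6n},\ \dfrac{(r-1)(n-1)(2n-1)}{12n}\right) & \text{if } n\ge 3,\\[4mm]
\left(\dfrac{r-2}{2},\ \dfrac{r-1}{8}\right) & \text{if } n=2.
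\end{cases}
$$
The weights $w_\pm$ are positive rational numbers independent of $N$ and $d$. As $(N,d)$ runs over the non-zero pairs of non-negative integers, $\lambda_f$ takes every rational value in $[\lambda^-_n,\lambda^+_{g,n}]$.

Finally, let $d=0$, so that $\lambda_f=\lambda^+_{g,n}$. If $n\ge 3$, each singular fiber consists of an \'etale covering of $E$ of degree $n$ and a smooth curve of genus $g-n$, meeting transversally at $n$ points. If $n=2$, each singular fiber consists of smooth curves of genera $2$ and $g-2$, meeting transversally at one point. In both cases the fibers are reduced, so $f$ is semistable.
\end{proof}

\end{document}
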